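# A trace formula for foliated flows in any dimension and with any metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a transversely oriented codimension one foliation of a closed manifold, and $\phi$ a foliated flow with transversely simple preserved leaves. Álvarez López, Kordyukov and Leichtnam stated Deninger's trace formula for $\phi$ under three restrictions: even-dimensional leaves, simple closed orbits, and a special metric and Morse form on each preserved leaf. We prove a trace formula with none of them. On each half-line it uses a single complex, formed by the leafwise currents conormal to the repelling leaves. The coefficient of $\delta_0$ is the b-Connes–Euler characteristic plus growth rates of Ray–Singer torsions, and it does not depend on the metric. The main step describes the Witten asymptotics of the torsion for an arbitrary smooth closed 1-form. Our weights have opposite signs at repelling and attracting leaves, and we show by examples that the earlier formula, which uses a common weight, can fail. If the preserved leaves are Kähler, for instance orientable surfaces, harmonic forms make the formula exact for all weights.

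## 1. Introduction

### 1.1. Deninger's conjecture

Let $\mathcal F$ be a transversely oriented foliation of codimension one on a closed manifold $M$, with $n=\dim\mathcal F\ge1$. Let $\phi=\{\phi^t\}$ be a flow taking leaves to leaves, with generator $Z$. Following Guillemin [13], Deninger [10] conjectured that the action of $\phi$ on leafwise cohomology has a distributional supertrace, given by the closed orbits and the preserved leaves.

The case with no preserved leaves was settled in [3]. The general case is the subject of the memoir [1], whose framework we use. Its main result, [1, Theorem 1.3.10], assumes that $n$ is even and that the closed orbits are simple. It also needs the metrics and Morse forms constructed in [2], and it combines two cohomologies, discarding the divergent contributions of each. We remove these restrictions. This requires a change in the weights, explained in Section 1.6.

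### 1.2. Ingredients of the trace formula

Assume that the preserved leaves are transversely simple. Then they are compact and finitely many. Their union is $M^0$, the letter $L$ runs over them, and $M^1=M\setminus M^0$. As in [1, Sections 1.3.1 and 4.3], we normalize $\phi$ by a leafwise homotopy, so that every $L$ has a tubular neighborhood $T_L\equiv(-\epsilon,\epsilon)_\rho\times L$ on which
$$T\mathcal F=\ker(d\rho-\rho\,\eta_L),\qquad Z=\varkappa_L\,\rho\,\partial_\rho .\tag{1.1}$$
Here $\varkappa_L\neq0$ and $\eta_L$ is a closed real 1-form on $L$. Replacing $\rho$ with $e^h\rho$ replaces $\eta_L$ with $\eta_L+dh$. Let $T=\bigcup_LT_L$. Take a leafwise metric $g$ which on $T_L$ is the lift of a metric $g_L$. *No condition is imposed on $\eta_L$ or $g_L$.*

On $M^1$, the foliation is defined by a closed form $\omega^1$ with $\omega^1(Z)=1$. Let $dv$ be the product of $|\omega^1|$ and the leafwise Riemannian density. The b-Connes–Euler characteristic ${}^b\chi$ of [1] is the b-integral [15] of $e(\mathcal F,g)\,|\omega^1|$, where $e$ is the Euler density, which is zero for odd $n$. The b-integral is recalled in (4.1).

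For $t\ne0$, let $\operatorname{ind}(t)$ be the Fuller index [12] of the set of closed orbits having $t$ as a period, and put
$$\mathcal O=\sum_{t\ne0}|t|\operatorname{ind}(t)\,\delta_t .$$
This sum is locally finite (Section 4.2). A simple orbit $c$ of least period $\ell(c)$ contributes $\epsilon_c(k)/|k|$ to $\operatorname{ind}(k\ell(c))$, where $\epsilon_c(k)=\operatorname{sign}\det(1-\phi_*^{k\ell(c)}|T_p\mathcal F)$ for $p\in c$. So, if all closed orbits are simple,
$$\mathcal O=\sum_c\ell(c)\sum_{k\ne0}\epsilon_c(k)\,\delta_{k\ell(c)} .$$

### 1.3. Witten's complexes

Let $\eta$ be a smooth closed real 1-form on a closed Riemannian $n$-manifold $(L,g)$. For $z=\mu+i\lambda$, let $d_z=d+z\,\eta\wedge$, $\delta_z=d_z^*$ and $\Delta_z=(d_z+\delta_z)^2$. Define
$$\sigma(u,z)=\operatorname{Str}\big(\eta\wedge\delta_ze^{-u\Delta_z}\big),\qquad \zeta(z)=\int_0^\infty\sigma(u,z)\,du,$$
and the Ray–Singer torsion $\mathcal T(z)=\prod_k(\det{}'\Delta_{z,k})^{(-1)^kk/2}$. The subscript $L$ is added for a preserved leaf.

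For a family of real weights $\boldsymbol\mu=(\mu_L)$, choose a real $w\in C^\infty(M^1)$ equal to $\mu_L\ln|\rho|$ near each $L$. Let $d_w=e^{-w}d_{\mathcal F}e^w$ and $\phi_w^{t*}=e^{-w}\phi^{t*}e^w$. Let $\delta_w$ and $\Delta_w$ be the leafwise adjoint and Laplacian of $d_w$. For $f\in C_c^\infty(\mathbb R)$, set
$$\Theta_{\boldsymbol\mu,u}(f)={}^b\!\operatorname{Str}\int_{\mathbb R}\phi_w^{t*}e^{-u\Delta_w}f(t)\,dt,\qquad \Theta_{\boldsymbol\mu}=\lim_{u\to\infty}\Theta_{\boldsymbol\mu,u}.$$
The b-supertrace is the b-integral of the supertrace of the Schwartz kernel on the diagonal. The case where all $\mu_L$ are equal is the one considered in [1].

### 1.4. Main results leading to the trace formula

**Theorem 1.1.** *For every $(L,g,\eta)$, the function $\zeta(z)$ is defined for $|\mu|\gg0$ and equals $2\partial_z\ln\mathcal T(z)$. The limits*
$$\mathbf z_\pm=\lim_{\mu\to\pm\infty}\zeta(\mu)=\lim_{\mu\to\pm\infty}\frac{\ln\mathcal T(\mu)}{\mu}$$
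*exist in $\mathbb R$. For some $c>0$, we have $\zeta(\mu+i\lambda)=\zeta(\mu)+O(e^{-c|\mu|})$ uniformly in $\lambda$. If $L$ is orientable, then $\mathbf z_-=(-1)^n\mathbf z_+$.*

In [2], the convergence of $\zeta$ is treated for Morse forms, with a metric that is Euclidean at the zeros and a condition on the integrals along instantons. Here the zero set of $\eta$ is arbitrary.

**Theorem 1.2.** *Let $\Phi_L(z)=\int e^{z\varkappa_Lt}f(t)\,dt$ and $z_L=\mu_L+i\lambda$. Then*
$$\Theta_{\boldsymbol\mu,u}(f)={}^b\chi\,f(0)+\langle\mathcal O,f\rangle+\frac1\pi\sum_L\int_{\mathbb R}\Phi_L(z_L)\int_0^u\sigma_L(u',z_L)\,du'\,d\lambda .$$
*If all $|\mu_L|$ are large, then $\Theta_{\boldsymbol\mu}$ exists and is given by the same formula, with $\zeta_L(z_L)$ in place of the inner integral.*

### 1.5. The Lefschetz distribution

Let $M^0_\pm$ be the union of the leaves with $\pm\varkappa_L>0$. Let $I_\pm(\mathcal F)$ be the complex of leafwise currents conormal to $M^0_\pm$; these currents are smooth elsewhere. The complex $I_+(\mathcal F)$ is filtered by two $\phi^*$-invariant subcomplexes: the currents supported in $M^0_+$, and those vanishing to infinite order on $M^0_-$. By the descriptions of the complexes in [1, Theorems 1.3.1 and 1.3.2] and Borel's lemma, the graded pieces are the following.

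1. The sum of the complexes $(\Omega(L),d_{-k-1})$, for $L\subset M^0_+$ and $k\ge0$, where $\phi^{t*}=e^{-(k+1)\varkappa_Lt}$.
2. The weighted Sobolev complex $\bigcup_a\bigcap_be^wH^\infty(M^1;\Lambda\mathcal F)$, where $\mu_L=-a$ on $M^0_+$ and $\mu_L=b$ on $M^0_-$.
3. The product of the complexes $(\Omega(L),d_k)$, for $L\subset M^0_-$ and $k\geq0$, where $\phi^{t*}=e^{k\varkappa_Lt}$.

For $t>0$, the supertraces on the cohomologies of the first and third pieces converge, with no leaf discarded. Their sum is $\sum_L\chi(L)|e^{\varkappa_Lt}-1|^{-1}$. The same holds for $I_-(\mathcal F)$ and $t<0$.

Fix a finite-part extension $W_L$ of $|e^{\varkappa_Lt}-1|^{-1}$ to $\mathbb R$. Following [1, Section 1.3.6], we *define* the Lefschetz distribution on $I_\pm(\mathcal F)$ by adding the contributions of the graded pieces:
$$L^\pm_{\rm dis}(\phi)=\sum_L\chi(L)\,W_L+\lim\Theta_{\boldsymbol\mu},\qquad\text{where }\pm\varkappa_L\mu_L\to-\infty\text{ for all }L.$$

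**Theorem 1.3** (Trace formula). *For every $n$, every $g$ and all $\eta_L$, with no condition on the closed orbits, there is some $t_0>0$ such that $L_{\rm dis}^\pm(\phi)$ exists as a distribution on $\{\pm t>-t_0\}$, and*
$$L^\pm_{\rm dis}(\phi)=\sum_L\chi(L)\,W_L+\chi_\pm\,\delta_0+\mathcal O,\qquad \chi_\pm={}^b\chi+\sum_L\frac{2\,\mathbf z_{\mp\operatorname{sign}\varkappa_L}(L)}{|\varkappa_L|}.$$
*Hence there is a unique distribution $L_{\rm dis}(\phi)$ on $\mathbb R$ that equals $L^\pm_{\rm dis}(\phi)$ on $\{\pm t>0\}$ and equals their mean near $0$. It is*
$$L_{\rm dis}(\phi)=\sum_L\chi(L)\,W_L+\Big({}^b\chi+\sum_L\frac{\mathbf z_+(L)+\mathbf z_-(L)}{|\varkappa_L|}\Big)\delta_0+\mathcal O .\tag{1.2}$$

The next result includes cases where the coefficient of $\delta_0$ is exactly the one given in [1].

**Theorem 1.4.**

*(i) The numbers $\chi_\pm$ are independent of $g$.*

*(ii) Suppose the preserved leaves are orientable. If $n$ is even, then $\chi_+=\chi_-$. If $n$ is odd, the torsion terms of (1.2) vanish for all $g$ and $\eta_L$.*

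*(iii) If $n$ is even, then $g$ and the forms $\eta_L$ can be chosen so that the torsion terms of (1.2) vanish.*

*(iv) If every $g_L$ is Kähler and every $\eta_L$ is harmonic, then $\Theta_{\boldsymbol\mu,u}={}^b\chi\,\delta_0+\mathcal O$ for all $\boldsymbol\mu$ and all $u>0$.*

Part (iv) applies to every metric when $n=2$ and the preserved leaves are orientable, which is the case of interest in Deninger's program. No limit is needed then.

### 1.6. Case of a common weight

It is asserted in [1, Theorem 1.3.9 and Section 1.3.6] that, for even $n$ and suitable $(g,\eta)$, the distribution $\Theta_{\boldsymbol\mu}$ tends to ${}^b\chi\,\delta_0+\mathcal O$ on all of $\mathbb R$ as the common weight $\mu$ tends to $\pm\infty$. This holds in the situation of Theorem 1.4 (iv), but not in general.

Let $L$ be a closed manifold fibering over $\mathbb R/\mathbb Z$ with connected fiber, and let $\eta$ be the pull-back of the standard 1-form. Let $\Lambda(m)$ be the Lefschetz number of the $m$th power of the positive deck generator of the infinite cyclic cover. On $M=\mathbb{RP}^1\times L$, the formulas (1.1) with $\varkappa=1$ define $\mathcal F$ and $\phi$. The preserved leaves are $\rho=0$ and $\rho=\infty$, and there are no closed orbits.

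**Theorem 1.5.** *In this example, for any choice of $g$ and of the forms $\eta_L$, and for $|\mu|\gg0$,*
$$\Theta_{(\mu,\mu)}=-2\operatorname{sign}(\mu)\sum_{m\ne0}\Lambda(m)\,\delta_m\qquad\text{on }\mathbb R\setminus\{0\}.$$

This is nonzero when $L$ is the Klein bottle. It is also nonzero for the orientable mapping torus of an automorphism of the 3-torus with characteristic polynomial $x^3-x-1$, where $n=4$.

The discrepancy comes from one factor. Conjugation by $|\rho|^\mu$ multiplies $\phi^{t*}$ by $e^{\mu\varkappa_Lt}$ near $L$, and this factor is absent from the indicial family used in [1, Sections 7.1 and 7.2]. If it is deleted from $\Phi_L$, the boundary term of Theorem 1.2 becomes, up to normalization, the distribution $Z_\mu$ of [2]. Theorem 1.1 shows that this distribution too converges to a multiple of $\delta_0$, for every $(g,\eta)$.

### 1.7. Short guide

Section 2 collects tools, and Section 3 proves Theorem 1.1. The other theorems are proved in Section 4, where the b-supertrace is computed directly.

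The relation between $\zeta$ and the torsion, and the use of the Bismut–Zhang theorem, come from [2]. Boundary terms like ours, and Alexander polynomials, occur in end-periodic index theory [17]. Weights of opposite sign at sources and sinks are familiar from anisotropic Sobolev spaces [9]. Small eigenvalues of Witten Laplacians of non-Morse functions with finitely many critical values are studied in [14], also with weighted estimates between critical levels.

## 2. Analytic tools

In Sections 2 and 3, $(L,g,\eta)$ is arbitrary, and $H_z^k$ is the cohomology of $d_z$. Estimates are uniform in $\lambda$, and the positive constants $C,c$ may change from line to line. We use
$$\Delta_z=\Delta_{i\lambda}+\mu\mathsf H+\mu^2|\eta|^2,\qquad \mathsf H=\mathcal L_V+\mathcal L_V^*,\quad V=\eta^\sharp,\tag{2.1}$$
where $\mathsf H$ has order zero. Since $\zeta(z;\eta)=-\zeta(-z;-\eta)$, it suffices to study $\mu\to+\infty$.

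### 2.1. Results of Bismut and Zhang

Fix a Morse–Smale gradient field $X$, standard near its zeros and unrelated to $\eta$. On the unstable cell of each zero $x$, let $h_x$ be the primitive of $\eta$ vanishing at $x$. The integrals of $e^{zh_x}\alpha$ over these cells define a quasi-isomorphism from $(\Omega(L),d_z)$ to the Thom–Smale complex. The entries of the differential of that complex are finite sums of terms $\pm e^{az}$ with $a\in\mathbb R$.

Given bases of the spaces $H_z^k$, let $G_k$ be the Gram determinants of their harmonic representatives. Let $\tau$ be the corresponding torsion of the Thom–Smale complex, normalized so that $a:\mathbb C\to\mathbb C$, in degrees $0$ and $1$, has torsion $a^{-1}$. Put
$$\mathrm{RS}=2\ln\mathcal T+\sum_k(-1)^k\ln G_k .$$
Let $\mathsf N$ be the degree operator. We need the following results.

**(A)** [6, Theorem 0.2]. $\mathrm{RS}=\ln|\tau|^2+2\mu\int_L\eta\wedge X^*\psi$, where $\psi$ is the Mathai–Quillen current of $g$.

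**(B)** [6, Theorem 0.1]. Replacing $g$ with $g'$ adds $2\mu\int_L\eta\wedge\tilde e$ to $\mathrm{RS}$, where $\tilde e$ is the Chern–Simons form, with $d\tilde e=e(g')-e(g)$. Multiplying the Hermitian metric of the coefficients by $e^{-2\mu h}$ adds $-2\mu\int_Lh\,e(g)$.

**(C)** [6, Theorem 7.10]. As $u\downarrow0$, $\operatorname{Str}(\mathsf Ne^{-u\Delta_z})=a_{-1}u^{-1/2}+a_0+O(u^{1/2})$, with $a_{-1}$ and $a_0$ independent of $z$.

**(D)** [6, Theorem 13.4], [4]. As $u\downarrow0$, the supertrace of the heat kernel of $\Delta_\mu$ on the diagonal tends to $e(g)$. This statement is local.

### 2.2. Exponential polynomials and the function $\zeta$

Call a function on a right half-plane *stable* if it equals $\varphi_0(\mu)+O(e^{-c\mu})$, where $\varphi_0$ converges as $\mu\to+\infty$.

Let $\mathcal R$ be the ring of finite sums $\sum_jx_je^{a_jz}$, with $x_j\in\mathbb C$ and $a_j\in\mathbb R$. A nonzero element has the form $xe^{az}(1+O(e^{-c\mu}))$. Hence a quotient of nonzero elements has stable logarithmic derivative. Moreover, for $\mu\gg0$, a matrix over $\mathcal R$ has constant rank, and its kernel is spanned by finitely many vectors over $\mathcal R$. In particular, $b_k=\dim H_z^k$ is constant for $\mu\gg0$.

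**Lemma 2.1.** *We have*
$$\sigma(u,z)=-u^{-1}\partial_z\operatorname{Str}(\mathsf Ne^{-u\Delta_z}).\tag{2.2}$$
*For fixed $\mu$, $|\sigma|\le Cu^{-1/2}$ when $u\le1$. For fixed $\mu\gg0$, $|\sigma|\le Ce^{-cu}$ when $u\geq1$, and $\zeta=2\partial_z\ln\mathcal T$.*

*Proof.* The identity (2.2), which is in [2], follows from $\partial_z\Delta_z=[\eta\wedge,\delta_z]$, $[\mathsf N,\delta_z]=-\delta_z$ and the cyclicity of the supertrace. With (C), it gives $\sigma=O(u^{-1/2})$ for each $z$. Write the heat kernel as a sum over the deck transformations of a cover where $\eta$ is exact. On the diagonal, the identity term does not depend on $\lambda$, and the other terms add up to $O(e^{-c/u})$. So the bound is uniform in $\lambda$.

For a closed real 1-form $\theta$, the unitary class of $d+(\mu\eta+i\theta)\wedge$ depends only on the point $[\theta]$ of the torus $H^1(L;\mathbb R)/2\pi H^1(L;\mathbb Z)$. Let $\mathbb T$ be the closure of $\{[\lambda\eta]\}$. The absolute values of the minors of the Thom–Smale differential are continuous on $\mathbb T$. For fixed $\mu\gg0$, each is either zero or bounded below on the dense line, and therefore on $\mathbb T$. Thus the kernel of the Laplacian has constant dimension over the compact set $\mathbb T$. Its least positive eigenvalue is then bounded below, which gives the second estimate.

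Finally, $2\ln\mathcal T$ is minus the derivative at $s=0$ of
$$\frac1{\Gamma(s)}\int_0^\infty u^{s-1}\Big(\operatorname{Str}(\mathsf Ne^{-u\Delta_z})-\sum_k(-1)^kkb_k\Big)du .$$
Apply $\partial_z$ and use (2.2). ∎

### 2.3. An Agmon estimate

**Lemma 2.2.** *If $\Delta_z\alpha=0$ and $\mu\ge1$, then $\|e^{c\mu|\eta|^2}\alpha\|\le C\|\alpha\|$.*

*Proof.* Take $\varphi=c|\eta|^2$ with $|d\varphi|\le|\eta|/2$, and let $\beta=e^{\mu\varphi}\alpha$. Then $|(d_z+\delta_z)\beta|=\mu|d\varphi||\beta|$. By (2.1),
$$\int_L\big(\tfrac34\mu|\eta|^2-C\big)|\beta|^2\le0 .$$
On the set where the bracket is less than $1$, the function $\mu\varphi$ is bounded independently of $\mu$. The estimate follows. ∎

### 2.4. A local homotopy to an operator of finite rank

An operator has *propagation* $\le r$ if it enlarges supports by distance at most $r$.

**Lemma 2.3.** *For every $r>0$, there is an $L^2$-bounded operator $K$ of degree $-1$ and propagation $\le r$, preserving smooth forms, such that*
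$$A:=1-[d,K]=\sum_j\langle\,\cdot\,,\beta_j\rangle\,\alpha_j .$$
*The sum is finite, the forms $\alpha_j,\beta_j$ are smooth, and $\operatorname{supp}\alpha_j\cup\operatorname{supp}\beta_j$ has diameter $\le r$.*

*Proof.* Consider the Čech–de Rham complex, with differential $\mathsf D=\check\delta\pm d$, of a finite cover by convex balls of radius $r'\ll r$. The restriction map $\mathrm{res}$ from $\Omega(L)$ has a left inverse cochain map $\mathrm{col}$, given by a partition of unity [7, Proposition 9.5]. Let $H$ consist of the Poincaré homotopy operators on the intersections, with the same signs as $d$.

The map $1-[\mathsf D,H]$ lowers every positive form degree, and takes 0-forms to constants. So its $(n+1)$st power, which has the form $1-[\mathsf D,H']$, takes values in the finite-dimensional space of constant cochains. Hence $K_1=\mathrm{col}\,H'\,\mathrm{res}$ is continuous on $\Omega(L)$ and has propagation $O(r')$. Moreover, $1-[d,K_1]$ has the required form, with currents in place of the $\beta_j$.

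Let $D=d+\delta$. Take an even Schwartz function $\varphi$ with $\varphi(0)=1$ and $\operatorname{supp}\hat\varphi\subset[-r',r']$, and put $\varphi_1(x)=(1-\varphi(x))/x^2$. By finite propagation speed,
$$K=K_1\varphi(D)+\delta\,\varphi_1(D)$$
has propagation $O(r')$. It is $L^2$-bounded, and $1-[d,K]=(1-[d,K_1])\varphi(D)$. ∎

For small $r$, conjugating locally by $e^{zh}$, with $h$ a local primitive of $\eta$, gives operators $K_z$ and $A_z=1-[d_z,K_z]$. A partition of unity gives
$$\|K_z\|+\|A_z\|\le C_r\,e^{3r\|\eta\|_\infty\mu}.\tag{2.3}$$

An *exponential form* is a finite sum $\sum_je^{-zh_j}\alpha_j$, where $\alpha_j$ is smooth and compactly supported in a small ball on which $dh_j=\eta$. Exponential forms make up an $\mathcal R$-module, which is preserved by $d_z$, $K_z$ and products with smooth forms. Their images in the Thom–Smale complex are vectors over $\mathcal R$, because the orbits of $X$ have bounded length.

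### 2.5. A primitive near the zero set

Let $Y$ be the zero set of $\eta$. Exactness near $Y$ is clear if the zeros are isolated, and it is imposed as a hypothesis in the theory of Lyapunov 1-forms [11]. We need it in general. We use Yomdin's theorem [19]: for a $C^\infty$ function near a closed ball and every $\alpha>0$, the critical values on the ball can be covered by $O(\epsilon^{-\alpha})$ intervals of length $\epsilon$.

**Proposition 2.4.** *The form $\eta$ is exact on a neighborhood of $Y$.*

*Proof.* Cover $L$ by the interiors of finitely many small closed convex balls $V_i$. Take primitives $h_i$ on slightly larger convex balls, so that $h_i-h_j=c_{ij}$ is constant on each overlap. Let $\mathcal G$ be the graph with vertices $i$ and with an edge $ij$ when $i\neq j$ and $V_i\cap V_j\ne\emptyset$. Then $\mathbf c=(c_{ij})$ is a linear form on $H_1(\mathcal G;\mathbb R)$.

Define another graph $\mathcal G_\epsilon$. Its vertices are the pairs $(i,J)$, where $J$ is a component of the open $\epsilon$-neighborhood of $h_i(Y\cap V_i)$. For $i\neq j$, join $(i,J)$ to $(j,J')$ if some $y\in Y\cap V_i\cap V_j$ has $h_i(y)\in J$ and $h_j(y)\in J'$. By Yomdin's theorem, the number $n_\epsilon$ of vertices and the total length $l_\epsilon$ of the intervals satisfy
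$$n_\epsilon=O(\epsilon^{-\alpha}),\qquad l_\epsilon=O(\epsilon^{1-\alpha})\qquad\text{for every }\alpha>0.$$

There are natural maps $\mathcal G_{\epsilon'}\to\mathcal G_\epsilon\to\mathcal G$ for $\epsilon'<\epsilon$. So the image of $H_1(\mathcal G_\epsilon;\mathbb R)$ in $H_1(\mathcal G;\mathbb R)$ is a fixed subspace $E$ for small $\epsilon$. It is spanned by the images of simple cycles, which are integer vectors with entries bounded by $n_\epsilon$. On a simple cycle with vertices $(i_m,J_m)$ and edges given by points $y_m$, the value of $\mathbf c$ is
$$\sum_m\big(h_{i_m}(y_m)-h_{i_m}(y_{m-1})\big),$$
whose absolute value is at most $\sum_m|J_m|\le l_\epsilon$.

Choose a basis of $E$ among these vectors. By Cramer's rule, a fixed $x\in E$ has coordinates $O(n_\epsilon^{\dim E})$. Hence $\mathbf c(x)=O(n_\epsilon^{\dim E}l_\epsilon)\to0$, and so $\mathbf c|_E=0$.

Thus $\mathbf c$ is a coboundary on $\mathcal G_\epsilon$ for small $\epsilon$, say $c_{ij}=m(i,J)-m(j,J')$. The primitives $h_i-m(i,J)$, defined on $h_i^{-1}(J)$, agree near every point of $Y\cap V_i\cap V_j$. For all $i,j$, the points of $V_i\cap V_j$ where the $i$th and $j$th primitives are not both defined and equal form a compact set disjoint from $Y$. The primitives patch together outside these sets. ∎

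## 3. Asymptotics of the torsion

By (A), we have to control $\partial_z\ln G_k$. There is no spectral gap uniform in $\mu$, so we work with a model. It keeps all exact forms supported near $Y$, and only finitely many others.

### 3.1. Setup

By Proposition 2.4, there is a compact domain $N$ with smooth boundary such that $Y\subset\mathring N$ and $\eta=dh$ near $N$. Extend $h|_N$ to a bounded measurable function on $L$: divide $L\setminus N$ into finitely many small Borel sets, and on each take a primitive of $\eta$ defined near its closure. Every exponential form can then be written as a finite sum
$$e^{-zh}\sum_ae^{az}v_a,\qquad v_a\in L^2,\quad a\in\mathbb R .\tag{3.1}$$
Therefore Section 2.2 applies to finite families of exponential forms.

The image of $A_z$ lies in the span $\mathcal W_z$ of finitely many exponential forms, and $A_z$ induces the identity in cohomology. It follows that *there are closed exponential forms $a_1,\dots,a_{b_k}$ whose classes are a basis of $H_z^k$ for all $\mu\gg0$.* We use such bases to define $G_k$ and $\tau$. Then $\tau$ is a quotient of elements of $\mathcal R$.

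Fix the degree $k$, and let $B$ be the $L^2$-closure of $d\,\Omega_c^{k-1}(\mathring N)$. Call $a\in\mathbb R$ *regular* if it is a regular value of both $h|_N$ and $h|_{\partial N}$. Regular values are dense.

### 3.2. Concentration of minimizers

**Lemma 3.1.** *Let $a$ be regular and $\epsilon>0$ small. There is a linear map $b\mapsto\gamma$, from $B$ to $L^2$ forms on $N\cap\{h<a+2\epsilon\}$, with the following properties.*

*(i) $\beta(h)b+\beta'(h)\,dh\wedge\gamma\in B$ for every continuous, piecewise smooth $\beta$ with $\beta'$ supported in $[a,a+\epsilon]$.*

*(ii) $\|\gamma\|\le C\|b\|_{L^2(h\le a+2\epsilon)}$.*

*(iii) If $\mu\geq1$, $m>0$, and $m(t)e^{\mu t/2}$ is nonincreasing, then*
$$\|m(h)\gamma\|_{L^2(a\le h\le a+\epsilon)}\le C\mu^{-1}\|m(h)b\|,$$
*with $C$ independent of $m$ and $\mu$.*

*Proof.* For small $\epsilon$, the set $N\cap h^{-1}[a-4\epsilon,a+2\epsilon]$ is a product with first coordinate $t=h$. Double $N\cap\{h\le a-\epsilon\}$ along its top level. The result is a compact manifold with smooth boundary, on which $d$ with relative boundary conditions has closed range. The pull-back of $b$ by the folding map lies in that range.

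Restricting its primitive of least norm, we get $\gamma_0$ on $N\cap\{h<a-\epsilon\}$. It depends linearly on $b$, satisfies the relative condition on $\partial N$, and
$$d\gamma_0=b,\qquad\|\gamma_0\|\le C\|b\|_{L^2(h\le a-\epsilon)}.$$

Let $U$ be $\partial_t$ multiplied by a nonnegative function of $t$ that is $1$ for $t\geq a-3\epsilon$ and $0$ near $a-4\epsilon$. Let $\varphi_s$ be the flow of $-U$, which preserves $\partial N$, and set
$$\gamma=\varphi_{3\epsilon}^*\gamma_0+\int_0^{3\epsilon}\varphi_s^*\iota_Ub\,ds .$$
By Cartan's formula, $d\gamma=b$. The form $\gamma$ satisfies (ii) and the relative condition on $\partial N$. The expression in (i) equals $\beta_\infty b+d((\beta(h)-\beta_\infty)\gamma)$, where $\beta_\infty=\beta(a+\epsilon)$, so it lies in $B$.

On $\{a\le h\le a+\epsilon\}$, the map $\varphi_s$ is the translation by $-s$. So the two terms of $\gamma$ have weighted norms at most $Ce^{-\mu\epsilon/2}\|m(h)b\|$ and $C\int_0^\infty e^{-\mu s/2}ds\,\|m(h)b\|$. This gives (iii). ∎

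For $v\in L^2\setminus B$, define its *level*
$$\nu(v)=\sup\{\,a:\ \text{some element of }v+B\text{ vanishes on }\{h<a\}\,\}\in\mathbb R .$$
Let $v^\mu$ be the element of $v+B$ that minimizes $\|e^{-\mu h}\,\cdot\,\|$. It is linear in $v$ and smooth in $\mu$.

**Proposition 3.2.** *Let $W\subset L^2/B$ be a finite-dimensional subspace whose nonzero elements all have level $\nu$. The following hold uniformly for $v$ in a unit sphere of $W$.*

*(i) $\|e^{\mu(\nu-h)}v^\mu\|=e^{o(\mu)}$.*

*(ii) For every $\epsilon_1>0$, there is $c>0$ such that $\|e^{\mu(\nu-h)}v^\mu\|_{L^2(|h-\nu|>\epsilon_1)}=O(e^{-c\mu})$.*

*Proof.* For each $\epsilon'>0$, we can choose a representative $v$ supported in $\{h\geq\nu-\epsilon'\}$. This gives the upper bound in (i).

For the lower bound, take a regular $a>\nu$. The seminorm $\inf_{b\in B}\|v+b\|_{L^2(h\le a+2\epsilon)}$ is a norm on $W$. Indeed, suppose that $v+b_j\to0$ on that set. Apply Lemma 3.1 (i) and (ii) to the $b_j$, with $\beta$ decreasing from $1$ to $0$. The resulting elements of $B$ converge, and their limit equals $-v$ on $\{h<a\}$. Since $a>\nu$, this forces $v\in B$. Hence $\|e^{-\mu h}v^\mu\|\geq ce^{-\mu(a+2\epsilon)}$, which proves (i).

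For (ii), take any regular $a$. Let $\varphi(t)=\min\{\max\{t-a,0\},\epsilon\}$ and $m=e^{\kappa\mu\varphi(h)-\mu h}$, with $|\kappa|\le1/2$. Write $v^\mu=v+b$. The form $e^{-2\mu h}v^\mu$ is orthogonal to $B$. Pair it with the element of Lemma 3.1 (i) for $\beta=e^{2\kappa\mu\varphi}$, and use (iii). This gives
$$|\langle mv^\mu,mb\rangle|\le C|\kappa|\,\|mv^\mu\|\,\|mb\|.$$
Fix $|\kappa|>0$ with $C|\kappa|\le1/2$. Since $b=v^\mu-v$, we obtain the Combes–Thomas type bound
$$\|mv^\mu\|\le3\|mv\|\tag{3.2}$$
for every representative $v$.

Use a representative supported in $\{h\geq\nu-\epsilon'\}$, with $\epsilon'<|\kappa|\epsilon/2$. If $a>\nu$, take $\kappa>0$. Then (3.2) bounds the norm of $e^{\mu(\nu-h)}v^\mu$ on $\{h\geq a+\epsilon\}$ by $Ce^{-\mu|\kappa|\epsilon/2}$. If $a+\epsilon<\nu$, take $\kappa<0$ and also require $\epsilon'<\nu-a-\epsilon$. Then (3.2) gives the same bound on $\{h\le a\}$. Choosing $a$ close to $\nu$ and $\epsilon$ small proves (ii). ∎

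### 3.3. Gram determinants in the model

**Proposition 3.3.** *Let $f_1,\dots,f_p$ be exponential forms that are independent modulo $e^{-zh}B$ for $\mu\gg0$. Let $\Gamma(z)$ be their Gram determinant in $L^2/e^{-zh}B$, and let $\mathcal V_z=e^{-zh}B+\operatorname{span}\{f_i(z)\}$.*

*(i) The function $\partial_z\ln\Gamma$ is stable.*

*(ii) Every $\xi\in\mathcal V_{z_0}$ extends to a holomorphic family $\xi(z)\in\mathcal V_z$. For any given $\epsilon>0$, the family can be chosen with $\|\xi'(z_0)\|\le C_\epsilon e^{\epsilon\operatorname{Re}z_0}\|\xi\|$.*

*Proof.* Let $W\subset L^2/B$ be spanned by the coefficients (3.1) of the $f_i$. The sets $\{\nu\geq a\}\cup\{0\}$ form a filtration of $W$ by subspaces. Take a basis $v_1,\dots,v_q$ adapted to it, with levels $\nu_i$. The Gram matrix of the forms $e^{z(\nu_i-h)}v_i$ modulo $e^{-zh}B$ is
$$\mathsf G_{ij}=\langle\hat v_i,\hat v_j\rangle,\qquad\hat v_i=e^{z(\nu_i-h)}v_i^\mu .$$
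Since $\partial_\mu v_i^\mu\in B$, we have $\partial_z\mathsf G_{ij}=\langle(\nu_i-h)\hat v_i,\hat v_j\rangle$.

Let $\mathsf G_0$ be the block-diagonal part of $\mathsf G$, formed by the entries with $\nu_i=\nu_j$. It depends only on $\mu$. Proposition 3.2 gives
$$\|\mathsf G_0^{\pm1}\|=e^{o(\mu)},\qquad \mathsf G-\mathsf G_0=O(e^{-c\mu}),\qquad\partial_z(\mathsf G-\mathsf G_0)=O(e^{-c\mu}).$$
It also gives $-\epsilon\mathsf G_0\le\partial_z\mathsf G_0\le\epsilon\mathsf G_0$ for every $\epsilon>0$, once $\mu$ is large.

The coordinates of the $f_j$ in the basis $e^{z(\nu_i-h)}v_i$ form a $q\times p$ matrix over $\mathcal R$. Write it as $\mathsf Q\mathsf M$, where $\mathsf M$ is a $p\times p$ submatrix whose determinant has the largest leading exponent. Then $\mathsf Q$ contains an identity submatrix. By Cramer's rule, $\mathsf Q=\mathsf Q_0+O(e^{-c\mu})$ with $\mathsf Q_0$ constant, and $\mathsf Q'=O(e^{-c\mu})$. Since $\Gamma=|\det\mathsf M|^2\det(\mathsf Q^{\rm t}\mathsf G\bar{\mathsf Q})$,
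$$\partial_z\ln\Gamma=\frac{(\det\mathsf M)'}{\det\mathsf M}+\operatorname{tr}\Big((\mathsf Q_0^{\rm t}\mathsf G_0\bar{\mathsf Q}_0)^{-1}\,\mathsf Q_0^{\rm t}\,\partial_z\mathsf G_0\,\bar{\mathsf Q}_0\Big)+O(e^{-c\mu}).$$
The first term is stable. The second depends only on $\mu$ and tends to $0$. This proves (i).

For (ii), take representatives $v_i$ supported in $\{h\geq\nu_i-\epsilon/2\}$, and put
$$\xi(z)=e^{-zh}b+\sum_i(\mathsf Q(z)x)_i\,e^{z(\nu_i-h)}v_i,$$
where $b\in B$ and $x\in\mathbb C^p$ are determined by $\xi(z_0)=\xi$. The bounds on $\mathsf G$ give $|x|\le e^{o(\mu)}\|\xi\|$. So $\|\xi'(z_0)+h\xi\|\le Ce^{\epsilon\mu/2}|x|$, which yields the estimate. ∎

### 3.4. Comparison with harmonic forms

**Proposition 3.4.** *The function $\partial_z\ln G_k$ is stable.*

*Proof.* Take $\theta\in C^\infty(L)$ equal to $0$ near $Y$ and to $1$ near $L\setminus\mathring N$. With $K$ as in Lemma 2.3, let $S_z=1-[d_z,\theta K_z]$. This cochain map induces the identity in cohomology and preserves exponential forms. The operator
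$$S_z-A_z=(1-\theta)(1-A_z)-d\theta\wedge K_z$$
takes smooth forms to $\Omega_c(\mathring N)$. Define
$$\mathcal B_z=e^{-zh}B+d_z\mathcal W_z^{k-1},\qquad\mathcal Z_z=\mathcal B_z+\operatorname{span}\{S_za_i(z)\}.$$
Then $\mathcal B_z\subset\overline{\operatorname{im}d_z}$. The map $S_z$ takes smooth exact $k$-forms into $\mathcal B_z$, and therefore smooth closed $k$-forms into $\mathcal Z_z$.

If $\alpha$ is harmonic, then $S_z\alpha=\alpha-d_z\gamma$, where
$$\gamma=\theta K_z\alpha,\qquad d_z\gamma=d\theta\wedge K_z\alpha+\theta(1-A_z)\alpha .$$
These forms involve only the values of $\alpha$ within distance $r$ of $\operatorname{supp}\theta$. There $|\eta|$ has a positive lower bound, independent of small $r$. By Lemma 2.2 and (2.3), we can fix $r$ so small that
$$\|\gamma\|+\|d_z\gamma\|\le Ce^{-c\mu}\|\alpha\|.\tag{3.3}$$

Let $G'$ be the Gram determinant of the forms $S_za_i$ modulo $\mathcal B_z$. It is a quotient of two determinants as in Proposition 3.3, so $\partial_z\ln G'$ is stable. It remains to show that $\partial_z\ln(G'/G_k)=O(e^{-c\mu})$. The ratio $G'/G_k$ can be computed with any frame of $\mathcal Z_z/\mathcal B_z$.

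Fix $z_0$ and an orthonormal basis $\alpha_i$ of harmonic $k$-forms at $z_0$. By Proposition 3.3 (ii), the forms $S_{z_0}\alpha_i=\alpha_i-d_{z_0}\gamma_i$ extend to holomorphic families $\xi_i(z)\in\mathcal Z_z$ with $\|\xi_i'(z_0)\|\le C_\epsilon e^{\epsilon\mu}$. Near $z_0$, they give a frame.

Let $P_z$ be the orthogonal projection onto either $\overline{\operatorname{im}d_z}$ or $\mathcal B_z$. In both cases it is smooth in $z$. Suppose that $y_i(z)\in\operatorname{im}P_z$ is holomorphic and $y_i(z_0)=P_{z_0}\xi_i(z_0)$. Then $P_z(\xi_i-y_i)=O(|z-z_0|)$. Therefore, at $z_0$,
$$\partial_z\big\langle(1-P_z)\xi_i,(1-P_z)\xi_j\big\rangle=\big\langle\xi_i'-y_i',\,\xi_j-y_j\big\rangle.\tag{3.4}$$

In the first case, take $y_i(z)=-d_z\gamma_i$. In the second case, $P_{z_0}\xi_i=-P_{z_0}d_{z_0}\gamma_i$, and we extend it by Proposition 3.3 (ii). By (3.3), for small $\epsilon$, both $y_i$ and $y_i'$ are $O(e^{-c\mu})$ at $z_0$ in both cases. So both Gram matrices are $1+O(e^{-c\mu})$. Taking $\epsilon$ smaller than this rate, (3.4) shows that both logarithmic derivatives equal $\sum_i\langle\xi_i',\alpha_i\rangle$ up to an exponentially small error. ∎

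### 3.5. Proof of Theorem 1.1

By Lemma 2.1 and (A),
$$\zeta(z)=\frac{\tau'(z)}{\tau(z)}+\int_L\eta\wedge X^*\psi-\sum_k(-1)^k\partial_z\ln G_k(z).\tag{3.5}$$
So $\zeta$ is stable by Proposition 3.4. Since $\mathcal T(\bar z)=\mathcal T(z)$, we have $\zeta(\mu)=\frac d{d\mu}\ln\mathcal T(\mu)$. This gives the second expression for $\mathbf z_\pm$.

If $L$ is oriented, the antilinear Hodge operator intertwines $\Delta_{z,k}$ and $\Delta_{-z,n-k}$. With (2.2) and $\operatorname{Str}e^{-u\Delta_z}=\chi(L)$, this gives $\sigma(u,-z)=(-1)^n\sigma(u,z)$. Hence $\mathbf z_-=(-1)^n\mathbf z_+$. ∎

## 4. Contribution from $M^1$

### 4.1. The Schwartz kernel on the diagonal

On each of the two halves of $T_L\setminus L$, use the coordinates $(s,y)$, where $s=\ln|\rho|$ and $y\in L$. Then
$$d_{\mathcal F}s=\eta_L,\qquad \phi^t(s,y)=(s+\varkappa_Lt,y),\qquad dv=|\varkappa_L|^{-1}ds\,dy.$$
Take a smooth step function $\beta$, equal to $0$ on $(-\infty,-1]$, with $\beta(s)+\beta(-s)=1$. Let $\beta_R=\beta(s+R)$, extended by $1$ outside $T$. If $\kappa(s,y)=\kappa_L(y)+O(e^s)$ at each $L$, the b-integral is
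$${}^b\!\!\int\kappa\,dv=\lim_{R\to\infty}\Big(\int\beta_R\,\kappa\,dv-\sum_L\frac{2R}{|\varkappa_L|}\int_L\kappa_L\Big).\tag{4.1}$$

The leaves have uniformly bounded geometry. Both $d_{\mathcal F}w$ and $w\circ\phi^t-w$ extend smoothly to $M$. Let $k_u$ be the leafwise heat kernel of $\Delta_w$, and $\operatorname{dist}$ the leafwise distance. For bounded $u$, we use two standard consequences of finite propagation speed [8]:

- The kernel $k_u(p,q)$ and its derivatives are $O(u^{-C}e^{-c\operatorname{dist}(p,q)^2/u})$.
- If the data agree on two balls of radius $r\geq1$, the kernels and their derivatives differ by $O(e^{-cr^2/u})$ on the concentric balls of radius $r/2$.

Let $\operatorname{supp}f\subset[-t_1,t_1]$, and let $L_p$ be the leaf through $p$. By transversality and (1.1), $\operatorname{dist}(\phi^tp,p)$ is bounded below, uniformly in $p\in M^1$, for small $t\neq0$. Leaves have at most exponential volume growth. So at most $Ce^{Cr}$ values $t\in[-t_1,t_1]$ satisfy $\operatorname{dist}(\phi^tp,p)\le r$.

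The map $(t,q)\mapsto\phi^tq$ from $\mathbb R\times L_p$ is a covering of a component of $M^1$, and it pulls $\omega^1$ back to $dt$. Hence $\Theta_{\boldsymbol\mu,u}(f)={}^b\!\int\kappa_u\,dv$, where
$$\kappa_u(p)=\sum_{t:\ \phi^tp\in L_p}f(t)\operatorname{str}\big(\phi_w^{t*}k_u(\phi^tp,p)\big),\tag{4.2}$$
as in [1]. The series converges by the preceding bounds. Near $L$, define $\kappa_u'$ in the same way, with $\eta_L\wedge\delta_wk_u$ in place of $k_u$.

**Lemma 4.1.** *As $s\to-\infty$, uniformly for bounded $u$,*
$$\kappa_u(s,y)=\frac{|\varkappa_L|}{2\pi}\int_{\mathbb R}\Phi_L(z_L)\operatorname{str}\big(e^{-u\Delta_{z_L}}\big)(y,y)\,d\lambda+O(e^s).$$
*The same holds for $\kappa'_u$, with the operator $\eta_L\wedge\delta_{z_L}e^{-u\Delta_{z_L}}$.*

*Proof.* Omit the subscript $L$. Let $\widetilde L$ be the smallest cover on which $\eta=dF$. Identify its deck group with a subgroup of $\mathbb R$ by $F(\gamma\tilde y)=F(\tilde y)+\gamma$.

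The map $\tilde y'\mapsto(s+F(\tilde y')-F(\tilde y),y')$ is an isometry from the ball of radius $c|s|$ around $\tilde y$ onto a leafwise ball around $p=(s,y)$. It takes $\gamma\tilde y$ to $\phi^{\gamma/\varkappa}p$. In the trivialization $\Lambda\mathcal F\equiv\Lambda L$, the map $\phi_w^{\gamma/\varkappa\,*}$ is multiplication by $e^{\mu\gamma}$. By the heat kernel estimates,
$$\kappa_u(s,y)=\sum_\gamma f(\gamma/\varkappa)\,e^{\mu\gamma}\operatorname{str}\tilde k_u(\gamma\tilde y,\tilde y)+O(e^s),$$
where $\tilde k_u$ is the heat kernel of $\Delta_\mu$ on $\widetilde L$.

The operator $\Delta_z$ lifts to $e^{-i\lambda F}\Delta_\mu e^{i\lambda F}$. So $e^{-u\Delta_z}(y,y)=\sum_\gamma e^{-i\lambda\gamma}\tilde k_u(\gamma\tilde y,\tilde y)$. Now use Fourier inversion:
$$\frac{|\varkappa|}{2\pi}\int_{\mathbb R}\Phi(\mu+i\lambda)\,e^{-i\lambda\gamma}\,d\lambda=e^{\mu\gamma}f(\gamma/\varkappa).\tag{4.3}$$
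The proof for $\kappa_u'$ is identical. ∎

### 4.2. The limit as $u\downarrow0$

For simple orbits and a common weight, the following result is [1, Theorem 1.3.8].

**Proposition 4.2.** $\lim_{u\downarrow0}\Theta_{\boldsymbol\mu,u}={}^b\chi\,\delta_0+\mathcal O$.

*Proof.* The error estimate of Lemma 4.1 holds separately for the term $t=0$ of (4.2) and for the sum of the other terms. So dominated convergence applies in (4.1). By (D), the term $t=0$ contributes ${}^b\chi\,f(0)$. Near $M^0$, the other terms tend to zero, because nontrivial deck transformations move points by a definite distance. Thus we only need their integral against $\beta_R$, for one large $R$.

Suppose that $\operatorname{dist}(\phi^{t_j}p_j,p_j)\to0$, where $t_j\ne0$ and $(t_j,p_j)\to(t,p)\in\mathbb R\times M^1$. Then $t\neq0$ and $\phi^tp=p$. Close up the orbit segments with short leafwise paths. The resulting loops are eventually homotopic in $M^1$ to the limit orbit. Integrating $\omega^1$ gives $t_j=t$ for large $j$. Hence there are finitely many periods in $[-t_1,t_1]$, and the sum of the terms with all other values of $t$ tends to zero.

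Fix a period $t$. On each component of $M^1$, the map $\phi^t$ preserves either all leaves or none, and we consider the components of the first kind. If the orbits of period $t$ are simple, apply the heat kernel computation at a simple fixed point [5] on each leaf. The factor $e^{w\circ\phi^t-w}$ equals $1$ at fixed points. Integration along the orbits gives the limit $f(t)\sum_c\ell(c)\,\epsilon_c(t/\ell(c))$.

In general, take a Kupka–Smale field $Z''$ close to $Z$. Put
$$Z_a=Z+a\,\beta_R\big(Z''/\omega^1(Z'')-Z\big),\qquad 0\le a\le1,$$
with flows $\phi_a$. Since $\omega^1(Z_a)=1$, the maps $\phi_a^t$ form a leafwise homotopy. Along these flows, $|\rho|$ is still strictly monotone in $T\setminus M^0$, so no closed orbit meets $T$. In particular, the closed orbits of $\phi_1$ are simple.

We have $\phi_{1,w}^{t*}-\phi_{0,w}^{t*}=[d_w,H]$, where $H$ is the conjugated homotopy operator. Integrate by parts along the leaves, which is allowed because $|\omega^1|$ is holonomy invariant. The integrals for $\phi_1$ and $\phi_0$ then differ by
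$$-f(t)\int\operatorname{str}\big(d_{\mathcal F}\beta_R\wedge He^{-u\Delta_w}\big)(p,p)\,dv .$$
This tends to zero, because no $\phi_a^t$ has a fixed point in $\operatorname{supp}d\beta_R$. So the limit is the one for $\phi_1$, which is $f(t)\,|t|\operatorname{ind}(t)$ by the homotopy invariance of the Fuller index. ∎

### 4.3. Variation with respect to $u$

*Proof of Theorem 1.2.* Let $Q_u=\int\phi_w^{t*}\delta_we^{-u\Delta_w}f(t)\,dt$. Since $d_w$ commutes with $\phi_w^{t*}$ and $\Delta_w$,
$$\partial_u\int\phi_w^{t*}e^{-u\Delta_w}f(t)\,dt=-[d_w,Q_u].$$
The function $\beta_R$ has compact support in $M^1$. So integration by parts shows that the supertrace of the kernel of $[d_w,\beta_RQ_u]$ has zero integral over the diagonal. Since $d_{\mathcal F}\beta_R=\beta'(s+R)\,\eta_L$, this means that
$$\partial_u\int\beta_R\,\kappa_u\,dv=\int\beta'(s+R)\,\kappa_u'\,dv .$$
Each $L$ has two sides. By Lemma 4.1, as $R\to\infty$, the right-hand side converges, locally uniformly in $u$, to
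$$\frac1\pi\sum_L\int_{\mathbb R}\Phi_L(z_L)\,\sigma_L(u,z_L)\,d\lambda .$$
The term subtracted in (4.1) does not depend on $u$, because $\operatorname{Str}e^{-u\Delta_z}=\chi(L)$. So the displayed expression is $\partial_u\Theta_{\boldsymbol\mu,u}(f)$.

Integrate in $u$ and apply Proposition 4.2. The function $\Phi_L$ decreases rapidly on vertical lines. With Lemma 2.1, this justifies both the exchange of integrals and the limit $u\to\infty$. ∎

### 4.4. The limit of the weights

*Proof of Theorem 1.3.* By Theorem 1.1 and (4.3),
$$\frac1\pi\int_{\mathbb R}\Phi_L(z_L)\,\zeta_L(z_L)\,d\lambda=\frac{2\,\zeta_L(\mu_L)}{|\varkappa_L|}f(0)+O\Big(e^{-c|\mu_L|}\int_{\mathbb R}|\Phi_L(z_L)|\,d\lambda\Big).$$
Choose $t_0>0$ with $t_0|\varkappa_L|<c$ for all $L$. Suppose that $\operatorname{supp}f\subset\{\pm t>-t_0\}$ and $\pm\varkappa_L\mu_L<0$. Two integrations by parts give
$$|\Phi_L(z_L)|\le C_f\,|z_L|^{-2}\,e^{t_0|\varkappa_L\mu_L|}.$$
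So the error tends to zero as $|\mu_L|\to\infty$. Also $\zeta_L(\mu_L)\to\mathbf z_{\mp\operatorname{sign}\varkappa_L}(L)$. Now apply Theorem 1.2. ∎

### 4.5. The coefficient of $\delta_0$

*Proof of Theorem 1.4.* (i) Let $g'$ be another admissible metric, and let $\tilde e$ be the leafwise Chern–Simons form of the linear path from $g$ to $g'$. Near $L$, it is the lift of a form $\tilde e_L$. By (4.1) and the leafwise Stokes theorem,
$${}^b\chi(g')-{}^b\chi(g)=\lim_{R\to\infty}\int\beta_R\,d_{\mathcal F}\tilde e\;|\omega^1|=-\sum_L\frac2{|\varkappa_L|}\int_L\eta_L\wedge\tilde e_L .$$
The $L^2$ norms of $g_L$ and $g_L'$ are equivalent, so each $\ln G_k$ changes by a bounded amount. Since $\mathbf z_\pm=\lim\mu^{-1}\ln\mathcal T(\mu)$, property (B) shows that $\mathbf z_\pm(L)$ changes by $\int_L\eta_L\wedge\tilde e_L$. The two changes cancel in $\chi_\pm$.

(ii) This is the last assertion of Theorem 1.1.

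(iii) Let $b=\sum_kb_k$, which depends only on the class of $\eta=\eta_L$. Replacing $\eta$ with $\eta+dh$ amounts to multiplying the Hermitian metric of the coefficients by $e^{-2\mu h}$. This changes $\ln G_k$ by at most $2|\mu|b_k\|h\|_\infty$. By (B),
$$\Big|\mathbf z_\pm(\eta+dh)-\mathbf z_\pm(\eta)+\int_Lh\,e(g_L)\Big|\le b\,\|h\|_\infty .$$
Choose $g_L$ so that $L$ contains $b+1$ disjoint round hemispheres. Then $\int_L|e(g_L)|>b$, so some smooth $h$ satisfies $\int_Lh\,e(g_L)>b\|h\|_\infty$. The function $a\mapsto(\mathbf z_++\mathbf z_-)(\eta+a\,dh)$ is continuous and tends to $\mp\infty$ as $a\to\pm\infty$. Hence it has a zero.

(iv) The argument is a rank one case of the Kähler identities for harmonic bundles [18]. Let $\omega$ be the Kähler form of $L$. In (2.1), we have $\mathsf H=2\mathsf S-\operatorname{div}V$, where $\mathsf S=\mathcal L_V-\nabla_V$ is a derivation of the exterior algebra. Since $\eta$ is harmonic, so is $\iota_V\omega$. Therefore $\mathsf S\omega=\mathcal L_V\omega=d\iota_V\omega=0$, and $\mathsf H$ commutes with $\omega\wedge$. So does $\Delta_{i\lambda}$, which is locally conjugate to $\Delta$ by a function.

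Hence the Lefschetz isomorphisms intertwine $\Delta_{z,k}$ and $\Delta_{z,n-k}$. This gives $\operatorname{Str}(\mathsf Ne^{-u\Delta_z})=\frac n2\chi(L)$. By (2.2), $\sigma_L=0$, and Theorem 1.2 applies. ∎

### 4.6. The example with a common weight

*Proof of Theorem 1.5.* Let $A_k$ be the action of the deck generator on $H^k(\widetilde L)$. The complex $d_z$ is acyclic for $|\mu|\gg0$. By Milnor's formula [16], for some $a\in\mathbb R$,
$$\tau(z)=\pm e^{az}\prod_k\det(e^z-A_k)^{(-1)^{k+1}} .$$
By (3.5), for any metric and any form in the class of $\eta$,
$$\zeta(z)=\begin{cases}\mathbf z_+-\sum_{m\geq1}\Lambda(m)\,e^{-mz}&\text{if }\mu\gg0,\\[2pt] \mathbf z_-+\sum_{m\geq1}\Lambda(-m)\,e^{mz}&\text{if }\mu\ll0.\end{cases}$$

At $\rho=0$, we have $\varkappa=1$. By Theorem 1.2 and (4.3), away from $t=0$ this leaf contributes $-2\sum_{m>0}\Lambda(m)\delta_m$ if $\mu\gg0$, and $2\sum_{m<0}\Lambda(m)\delta_m$ if $\mu\ll0$.

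At $\rho=\infty$, the coordinate $1/\rho$ gives $\varkappa=-1$ and the form $-\eta$, so $\Lambda(m)$ is replaced with $\Lambda(-m)$. This leaf contributes the same sums, taken over the opposite signs of $m$. Since $\mathcal O=0$, the result follows. ∎

As a check, the leaves in the two components of $M^1$ are copies of $\widetilde L$. The two answers are twice the Lefschetz numbers of the deck transformations on $H^\bullet(\widetilde L)$ and on $H_c^\bullet(\widetilde L)$, as expected for $\mu\ll0$ and $\mu\gg0$ respectively.
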